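\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Kw}{K[\![w]\!]}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pic}{Pic}
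\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Abelian logarithms and low rank points on families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dogra's theorem that $p$-adic points of low rank are not Zariski dense in large fibre powers of a family of curves. Coleman integration in families is replaced by the logarithm of a $p$-adic Lie group, and the Ax--Schanuel statement we need is proved directly. For bad reduction we obtain smaller bounds, which are linear in the genus $g$ when the rank is at most $g-4$. For good reduction we obtain the original bound. If the rank is measured together with an auxiliary group of sections, certain fibres have to be excluded, and we show by an example that the statement is false otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

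Let $\pi:X\to S$ be a family of curves of genus $g\geq2$, with $n$-fold fibre product $X^n_S$. Caporaso, Harris and Mazur \cite{CHM} showed that uniform bounds for rational points on the fibres follow from Zariski non-density of rational points on such products. Non-density is conjectural in general. It is known for tuples generating a subgroup of rank at most $r$ in the Jacobian, with $n$ exponential in $r$, by work of Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuh}. When $r$ is small compared with $g$, Dogra \cite{Dog22} obtained far smaller values of $n$ by carrying out the Chabauty--Coleman method in families. The purpose of this paper is to give a simpler proof of his main result, \cite[Theorem 1]{Dog22}.

\subsection{Low rank results}
Let $K$ be a finite extension of $\Q_p$, and $S$ a smooth geometrically connected $K$-variety of dimension $s$. Let $\pi:X\to S$ be flat and proper, with generic fibre a smooth geometrically connected curve of genus $g\geq2$. Over the locus where $\pi$ is smooth we have the relative Jacobian $J$ and the map $\Alb(x)=(2g-2)x-K_{X_t}$, for $x\in X_t$.

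Let $\Gamma<J(K(S))$ be finitely generated of rank $d$. A point $(x_1,\ldots,x_n;t)$ of $X^n_S(K)$ has \emph{$\Gamma$-rank $\leq r$} if $X_t$ is smooth, and the $\Alb(x_i)$ together with the specialisation $\Gamma_t$ generate a group of rank $\leq r$. When $\Gamma=0$ we just say \emph{rank $\leq r$}. We call $t$ \emph{exceptional} if there are $\Z$-linearly independent elements of $\Gamma$ which vanish at $t$ and are linearly dependent over $\End(J)$, the endomorphism ring of the geometric generic fibre.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Suppose that $\pi$ is smooth and $0\leq r\leq g-2$, and let $D\subset S(K)$ be compact. The points of $\Gamma$-rank $\leq r$ above non-exceptional points of $D$ are not Zariski dense in $X^n_S$ if
\[
n>\frac{s+(r-d)(g-r)}{g-r-1}.
\]
\item Suppose that $0\leq r\leq g-3$. The $K$-points of rank $\leq r$ are not Zariski dense in $X^n_S$ if
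\[
n>\begin{cases}
\dfrac{s+(r+3g-3)(g-r)}{g-r-3}, & r\leq g-4,\\[2ex]
6g^2-6g-3+s/2, & r=g-3.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (2) of Dogra's theorem follows, without its hypotheses on an integral model.

\begin{corollary}\label{cor:dogra}
For $0\leq r\leq g-3$, the $K$-points of rank $\leq r$ are not Zariski dense in $X^n_S$ if
\[
n>3g\cdot\frac{(r+1)(g-r-1)+s}{g-r-2}+2g\cdot\frac{(r+1)(g-r)+s}{g-r-1}.
\]
\end{corollary}

Part (1) of Dogra's theorem is the case of a smooth family over $\cO_K$, with $D=S(\cO_K)$. Our wording differs from his in two respects.

\begin{remark}
Exceptional points are not excluded in the statement in \cite{Dog22}, but that statement is false if they are allowed (Example \ref{ex}). The proof in \cite[\S4.3]{Dog22} works at points where $\Gamma_t$ has rank $d$, and these are never exceptional. There are no exceptional points at all if $\Gamma=0$, if $\End(J)=\Z$, or if $\Gamma$ contains $d$ elements which are independent over $\End(J)$.
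\end{remark}

\begin{remark}
Part (1) is printed in \cite{Dog22} with $K$-points, and proved there for $\cO_K$-points. These agree when the base is proper. In general, smoothness over $\cO_K$ says nothing about the non-integral points, and for those we claim only part (2).
\end{remark}

The idea of the proof is as follows. A Zariski dense set of low rank points accumulates at some $K$-point. Near that point, low rank implies analytic equations involving a small number of parameters. These equations then have a power series solution which is generic in $X^n_S$. The logarithms of this solution have small transcendence degree, because there are few parameters. An Ax--Schanuel inequality says that their transcendence degree is large.

\subsection{Comparison with the work of Dogra}
The strategy of combining a rank condition on logarithms with functional transcendence is Dogra's. For a fixed curve or abelian variety it needs only Ax's theorem \cite{Ax72}, and short accounts of that case appear in \cite{Dog24}, \cite{DP} and \cite{DS}. For a varying family, \cite{Dog22} uses overconvergent isocrystals and Frobenius invariant paths to relate Coleman integrals to the Gauss--Manin connection. It then applies the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Bad reduction requires in addition Berkovich--Coleman integration in families, Coleman--Iovita lifting, and normal forms for logarithmic connections.

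We use none of these. Multiplication by an integer takes the place of Frobenius. Degenerations are studied near a single stable curve over $K$, so that nothing is reduced modulo $p$. The same inequality (Corollary \ref{cor:AS}) serves for good and for bad reduction.

Beyond standard algebraic and rigid geometry we quote three results: the coherent cohomology of the universal vector extension, Stoll's formula for the abelian integral on an annulus in a single curve, and a monodromy theorem of Andr\'e. The last is needed only when $\Gamma_t$ has rank less than $d$.

\subsection{Relation to other work}
Lemma \ref{lem:eta} is the construction of Fonseca and Matthes \cite{FM}. In the proof of Theorem \ref{thm:AS}, the descent of linear relations to the constants is Ax's argument \cite{Ax71}, and its use to produce a Lie subalgebra is taken from \cite{BCFN}. Lemma \ref{lem:cluster} is a variant of the estimates on annuli of Stoll \cite{Sto} and Katz--Rabinoff--Zureick-Brown \cite{KRZB}.

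Stoll \cite[\S2]{Sto} showed that the Zilber--Pink conjecture gives non-density for every $r$, with a better bound. A recent preprint \cite{OAI} concerns that conjecture for mixed Shimura varieties. We have not examined it, and nothing here depends on it.

\subsection{Notation}
We put $m:=g-r$ and $B:=X^n_S$. A function is \emph{analytic at} a point if it is given near that point by a convergent power series. We normalise $|p|=1/p$ and $\val(p)=1$, and write $\Log$ for the logarithm on $K^\times$ with $\Log(p)=0$. If $\pi$ is smooth then $J(K(S))=J(S)$, by \cite[8.4, Corollary 6]{BLR}.

\section{An Ax--Schanuel theorem for abelian logarithms}\label{sec:AS}
In this section $\pi$ is smooth, and $S$ is affine and small enough that the vector bundles on $S$ which occur are free. We fix an abstract embedding $K\hookrightarrow\CC$.

\subsection{The differential equation}
Let $E\to J$ be the universal vector extension. Its kernel is a vector group, so any morphism from an affine scheme to $J$ lifts to $E$. Choose bases in which $\Lie E\to\Lie J$ is the projection $y\mapsto\overline y$ onto the first $g$ of $2g$ coordinates. We use two facts.
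\begin{itemize}
\item $H^0(E,\cO)=\cO(S)$ and $H^1(E,\cO)=0$, and likewise for each fibre (\cite[Corollary 2.7]{Col}, \cite[Th\'eor\`eme 2.4.1]{Lau}).
\item For $t\in S(\CC)$ we have $E_t(\CC)=\Lie E_t/H_1(J_t,\Z)$, and the periods $H_1(J_t,\Z)$ span $\Lie E_t$ over $\CC$ \cite[I.4.4]{MM}.
\end{itemize}

\begin{lemma}\label{lem:eta}
There are a column $\eta$ of $2g$ one-forms on $E$, restricting to the Maurer--Cartan form on each fibre, and a square matrix $\Lambda$ of one-forms on $S$, such that
\[
[N]^*\eta=N\eta\quad(N\in\Z),\qquad d\eta+\Lambda\wedge\eta=0,\qquad d\Lambda+\Lambda\wedge\Lambda=0.
\]
At each point of the zero section, the formal logarithm of $E/S$ satisfies
\begin{equation}\label{eq:ode}
dy+\Lambda y=\eta.
\end{equation}
\end{lemma}
\begin{proof}
By the first fact, the relative Maurer--Cartan form lifts to an absolute form, uniquely up to forms on $S$. Let $\eta$ be the lift whose pullback along the zero section is zero. Uniqueness gives $[N]^*\eta=N\eta$.

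The entries of $\eta$ and a basis of $\Omega^1_S$ form a basis of $\Omega^1_E$. Every global two-form is therefore an $\cO(S)$-linear combination of their wedge products. As $d\eta$ vanishes on the fibres and on the zero section, it equals $-\Lambda\wedge\eta$ for some $\Lambda$. Differentiating gives $(d\Lambda+\Lambda\wedge\Lambda)\wedge\eta=0$, which is the third identity.

Let $y$ be the formal logarithm, and $P$ an invertible formal solution of $dP+\Lambda P=0$. The form $P^{-1}(dy+\Lambda y-\eta)=d(P^{-1}y)-P^{-1}\eta$ is closed and vanishes on the fibres, so it is pulled back from the base. It vanishes on the zero section, so it is zero.
\end{proof}

By analytic continuation on $\Lie E$, every branch of the complex logarithm satisfies \eqref{eq:ode}. Hence the periods satisfy the homogeneous equation.

\subsection{Linear relations between differentials}
\begin{definition}
A \emph{generic germ} at $b\in B(K)$ is an injective local $K$-homomorphism $\cO_{B,b}\to\Kw$, where $w$ is a finite set of variables.
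\end{definition}

Fix a generic germ at $b=(x_1,\ldots,x_n;t)$, and any sections $\gamma_1,\ldots,\gamma_d\in J(S)$. Let $M$ be the fraction field of $\Kw$, so that $K(S)\subset K(B)\subset M$. Let $\Omega$ be the space of K\"ahler differentials of the abstract field extension $M/K$, with no continuity imposed. Write $\Omega_S\subset\Omega_B\subset\Omega$ for the $M$-spans of $dK(S)$ and $dK(B)$. They have dimensions $s$ and $s+n$.

On an affine neighbourhood $B^\circ$ of $b$, lift the $n$ maps $\Alb(x_i)$ to maps $\epsilon_1,\ldots,\epsilon_n:B^\circ\to E$. Lift each $\gamma_j$ to $\epsilon_{n+j}\in E(S)$, and put $\eta_i:=\epsilon_i^*\eta$. Suppose that $P\in\GL_{2g}(\Kw)$ and $y_1,\ldots,y_{n+d}\in\Kw^{2g}$ solve the differential equations along the germ. By this we mean that the matrices
\[
\varphi:=P^{-1}(dP+\Lambda P),\qquad \theta_i:=P^{-1}(dy_i+\Lambda y_i-\eta_i),
\]
whose entries lie in $\Omega$, are killed by contraction with every $\partial/\partial w_k$. Let $\cN\subset\Omega$ be the $M$-span of the entries of $\varphi,\theta_{n+1},\ldots,\theta_{n+d}$.

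\begin{theorem}\label{thm:AS}
\begin{enumerate}
\item The $M$-linear relations between the entries of $\varphi,\theta_1,\ldots,\theta_{n+d}$ are generated by $K$-linear relations.
\item The $2gn$ entries of $\theta_1,\ldots,\theta_n$ are $M$-linearly independent modulo $\cN$.
\item If $\gamma_{e+1},\ldots,\gamma_d$ vanish at $t$ and are independent over $\End(J)$, then the entries of $\theta_{n+e+1},\ldots,\theta_{n+d}$ are $M$-linearly independent.
\end{enumerate}
\end{theorem}

For part (3) we use the following form of Manin's theorem of the kernel.

\begin{theorem}[Andr\'e]\label{thm:andre}
Let $\gamma$ be a section of an abelian scheme $A$ over a smooth connected complex variety. Suppose that $\gamma$ has a zero, and that its multiples are Zariski dense in $A$. Then the Zariski closure of the affine monodromy group of $\log\gamma$ contains all translations by $H_1(A_t,\CC)$.
\end{theorem}

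See \cite[Theorem 3]{And}, and \cite[\S4]{Ber} for the version allowing a constant part. The usual hypothesis is that no nonzero multiple of $\gamma$ is constant modulo a proper abelian subscheme. It holds here because a constant section with a zero vanishes. One reduces to a one-dimensional base by restricting to a curve joining the zero to a very general point.

\begin{proof}[Proof of Theorem \ref{thm:AS}]
(1) Let $G=\GL_{2g}\ltimes(\mathbb{G}_a^{2g})^{n+d}$, viewed as a group of block matrices, and let $\fg=\Lie G$. Put
\[
Q=\begin{pmatrix}P&y_1\ \cdots\ y_{n+d}\\0&1\end{pmatrix},\qquad
\widetilde\Lambda=\begin{pmatrix}\Lambda&-\eta_1\ \cdots\ -\eta_{n+d}\\0&0\end{pmatrix}.
\]
The form $\Theta:=Q^{-1}(dQ+\widetilde\Lambda Q)\in\fg\otimes_K\Omega$ has blocks $\varphi,\theta_1,\ldots,\theta_{n+d}$, and Lemma \ref{lem:eta} gives $d\Theta+\Theta\wedge\Theta=0$. Contraction with $\partial=\partial/\partial w_k$ kills $\Theta$, and hence $d\Theta$. By Cartan's formula the Lie derivative of $\Theta$ along $\partial$ is zero. So the space of relations $\{\chi\in\fg^*\otimes M:\chi(\Theta)=0\}$ is stable under every $\partial$. Its reduced echelon basis is then killed by every $\partial$, and so has coefficients in $K$. This proves (1).

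We next attach an algebraic group to these relations. Let $\fh\subset\fg$ be their annihilator. Then $\Theta=\sum e_a\vartheta_a$, where $(e_a)$ is a basis of $\fh$ and the $\vartheta_a\in\Omega$ are $M$-linearly independent. Since
\[
\sum_{a<a'}[e_a,e_{a'}]\,\vartheta_a\wedge\vartheta_{a'}=-d\Theta\in\fh\otimes\wedge^2\Omega,
\]
$\fh$ is a Lie subalgebra. Let $H$ be the smallest algebraic subgroup of $G_\CC$ whose Lie algebra contains $\fh$. It is connected, and by Chevalley's theorem \cite[Corollary 7.9]{Bor}
\begin{equation}\label{eq:chev}
[\Lie H,\Lie H]\subset\fh_\CC.
\end{equation}

The subfield $K(B)(Q)$ of $M$ is the function field of a variety $Z$, which is geometrically irreducible because $K$ is algebraically closed in $M$. Shrink $Z$ so that $Q:Z\to G$ is a morphism and $Z\to B^\circ$ is smooth. Pick $z_0\in Z(\CC)$. Let $\Psi$ be the multivalued $G$-valued solution of $d\Psi+\widetilde\Lambda\Psi=0$ on $B^\circ(\CC)$ whose pullback to $Z$ satisfies $\Psi(z_0)=Q(z_0)$. Up to a constant right factor in $G(\CC)$, its columns are the periods and the complex logarithms of the $\epsilon_i$.

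The function $f:=\Psi^{-1}Q$ on the universal cover of $Z(\CC)$ satisfies $f(z_0)=1$ and $f^{-1}df=\Theta$, so it takes values in $H$. Thus $H$ contains the monodromy of $\Psi$ along loops in $Z$. The image of $\pi_1(Z(\CC))$ in $\pi_1(B^\circ(\CC))$ has finite index. Therefore \emph{$H$ contains the identity component of the Zariski closure of the monodromy group of $\Psi$ on $B^\circ$.}

(2) Let $T\subset G$ be the normal subgroup of translations in the first $n$ columns. By (1), we must show that a constant relation $\chi$ vanishes on $\Lie T$.

Let $\tau\in S(\CC)$ be the image of $z_0$. Loops in the fibre $B^\circ_\tau$ act on $\Psi$ through $T$, and their classes fill out a finite index subgroup of $H_1(J_\tau^n,\Z)$. Since the periods span, $T\subset H$.

Let $Z_\tau$ be the component through $z_0$ of the fibre of $Z$ over $\tau$. It dominates $X_\tau^n$. On $Z_\tau$, the function $\Psi(z_0)^{-1}\Psi$ is translation by $P(z_0)^{-1}\int_{z_0}(\eta_1,\ldots,\eta_n)$, and lies in $T$. Hence
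\[
f_0:=\Psi(z_0)^{-1}Q=(\Psi(z_0)^{-1}\Psi)\cdot f
\]
is an algebraic morphism $Z_\tau\to H$. By \eqref{eq:chev}, $\chi$ defines an invariant one-form on $H^{\ab}$. The linear form $\chi|_{\Lie T}\circ P(z_0)^{-1}$ defines an invariant one-form $\chi'$ on $E_\tau^n$. As $\chi(f^{-1}df)=0$, the invariant form $\chi-\chi'$ pulls back to zero under
\[
(f_0,\epsilon_1,\ldots,\epsilon_n):Z_\tau\to H^{\ab}\times E^n_\tau.
\]
It therefore vanishes on the connected algebraic subgroup $R$ generated by differences of points of the image, since $R$ is the image of a power of $Z_\tau$ under a signed sum map.

Now $R$ surjects onto $J^n_\tau$. So $(H^{\ab}\times E_\tau^n)/R$ is a quotient of the affine group $H^{\ab}\times\ker(E_\tau^n\to J_\tau^n)$, and is affine. Regular functions on $E^n_\tau$ are constant, so $E_\tau^n\subset R$. Hence $\chi'=0$, as required.

(3) The forms in question do not involve the $x_i$ or the other sections, so we may take $n=e=0$. By Poincar\'e reducibility, the multiples of $(\gamma_1,\ldots,\gamma_d)$ are Zariski dense in $J^d$. By Theorem \ref{thm:andre}, $H$ contains all translations.

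A constant relation between the entries of the $\theta_j$ has the form $\chi(a,y)=h(y)$, where $(a,y)\in\fg$ has linear part $a$ and translation part $y$. Bracketing with translations and using \eqref{eq:chev}, we get $h(ay')=0$ for all $(a,y)\in\Lie H$ and all $y'$. So the linear parts of elements of $H$ preserve $h$, and applying $h$ to the translation part is a homomorphism $H\to\mathbb{G}_a$. Its differential kills $\fh$, so it is trivial by minimality of $H$. Hence $h=0$.
\end{proof}

\section{$p$-adic logarithms in families}
\subsection{Analyticity}
Let $\cG\to S$ be a smooth separated commutative group scheme of finite type. Call $z\in\cG_t(K)$ \emph{bounded} if $N!\,z\to0$ as $N\to\infty$. The bounded points of a fibre form a subgroup.

\begin{lemma}\label{lem:log}
The bounded points form an open subset of $\cG(K)$, and the fibrewise logarithm is analytic at each of them. All points of $J(K)$ and $E(K)$ are bounded, and the logarithm of $E$ satisfies \eqref{eq:ode} everywhere on $E(K)$.
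\end{lemma}
\begin{proof}
Take coordinates $(t,\xi)$ at the origin of $\cG_{t_0}$ in which the zero section is $\xi=0$. The group law is $\xi+\xi'$ up to terms of higher order in $\xi,\xi'$. So for all small $\varepsilon$, and $t$ near $t_0$, the sets $|\xi|\leq\varepsilon$ are subgroups, and multiplication by $p$ contracts them. Their points are thus bounded. Integrating the invariant relative forms termwise in $\xi$ gives the logarithm on these subgroups, as a convergent series $\lambda(t,\xi)$.

If $z_0\in\cG_{t_0}(K)$ is bounded, some multiple $Nz_0$ lies in this neighbourhood. So does $Nz$ for all $z$ near $z_0$, and $\log z=\lambda(Nz)/N$ is analytic. For $\cG=E$, this formula and $[N]^*\eta=N\eta$ give \eqref{eq:ode}.

Finally $J_t(K)$ is compact, so its open subgroups have finite index. Thus every point of $J_t(K)$ is bounded. For the same reason, every point of $E_t(K)$ has a multiple which is the sum of a bounded point and a point of the vector group, and the latter is bounded too.
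\end{proof}

Write $\ell(x):=\log\Alb(x)\in K^g$. A generic germ extends to the completed local ring, so functions analytic at $b$ pull back to $\Kw$. We denote their pullbacks by the same symbols.

By Lemma \ref{lem:log}, Theorem \ref{thm:AS} applies with $y_i=\log\epsilon_i$, and with $P$ an invertible analytic solution of $dP+\Lambda P=0$ near $t$. Put
\[
\ell_i:=\overline{y_i}=\ell(x_i)\quad(i\leq n),\qquad L_0:=K(S)(P,y_{n+1},\ldots,y_{n+d})\subset M.
\]
Note that $\log\gamma_j\in L_0^g$ for all $j$.

\begin{corollary}\label{cor:AS}
Along any generic germ,
\[
\trdeg_{L_0}L_0(\ell_1,\ldots,\ell_n)\geq(g-1)n-s+\dim(\cN\cap\Omega_S).
\]
\end{corollary}
\begin{proof}
The $gn$ entries of $\overline{P\theta_1},\ldots,\overline{P\theta_n}$ are independent modulo $\cN$. The space $(\cN+\Omega_B)/\cN$ has dimension at most $n+s-\dim(\cN\cap\Omega_S)$. Modulo $\cN+\Omega_B$, these entries therefore span a space whose dimension is at least the right hand side. But $\overline{P\theta_i}\equiv d\ell_i$ modulo $\Omega_B$, and $\cN+\Omega_B$ contains $dL_0$.
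\end{proof}

\subsection{From Zariski dense sets to generic germs}
Here $\pi$ need not be smooth. The variety $B$ is integral, by flatness. Let $\Sigma\subset B(K)$ be Zariski dense and contained in a compact set. Choose an ultrafilter on $\Sigma$ which contains $\Sigma\cap U(K)$ for every nonempty Zariski open $U\subset B$. \emph{Almost all} will refer to this ultrafilter. By compactness it converges to a point
\[
b_\infty=(x_{1,\infty},\ldots,x_{n,\infty};t_\infty)\in B(K).
\]

\begin{lemma}\label{lem:germ}
Consider finitely many polynomial equations in variables $\lambda=(\lambda_1,\ldots,\lambda_N)$, whose coefficients are functions on $B$ analytic at $b_\infty$. Suppose that for almost all $b$ we are given a solution $\lambda(b)\in K^N$ of the equations at $b$. Then for almost all $b$ there is a generic germ at $b$, along which the equations have a solution in $\Kw^N$ with constant term $\lambda(b)$.
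\end{lemma}
\begin{proof}
Let $A$ be the ring of an affinoid neighbourhood of $b_\infty$, inside an affine open $U\subset B$, on which the coefficients converge. The elements of $A[\lambda]$ which vanish at $(b,\lambda(b))$ for almost all $b$ form a prime ideal $\mathfrak p$. It contains the equations, and it contains no nonzero element of $\cO(U)$.

Since $\mathfrak p$ is finitely generated, almost all $(b,\lambda(b))$ are points of $\operatorname{Spec}A[\lambda]/\mathfrak p$. By the definition of $\mathfrak p$, any nonempty open subset contains almost all of them. Affinoid algebras are excellent \cite{Kie}, so this applies to the regular locus. At a regular $K$-point the completed local ring is of the form $\Kw$, and the domain $A[\lambda]/\mathfrak p$ embeds in it.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: good reduction case}
Suppose that the set $\Sigma$ of points in part (1) is Zariski dense. It lies in a compact set, as $\pi$ is proper. Choose an ultrafilter as above, and trivialise $\Lie J$ near $t_\infty$.

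Let $\gamma_1,\ldots,\gamma_d\in\Gamma$ be $\Z$-linearly independent. After reordering, there is an $e\leq r$ such that $\gamma_1(t),\ldots,\gamma_e(t)$ is a basis of $\Gamma_t\otimes\Q$ for almost all $b=(x_1,\ldots,x_n;t)$. At such a point there are $a_{jk}\in\Q$ and $v_1,\ldots,v_{r-e}\in K^g$ with
\begin{align}
\log\gamma_j&=\sum_{k\leq e}a_{jk}\log\gamma_k&&(e<j\leq d),\label{eq:gamma}\\
\ell(x_i)&\in\langle\log\gamma_1,\ldots,\log\gamma_e,v_1,\ldots,v_{r-e}\rangle&&(1\leq i\leq n).\label{eq:span}
\end{align}
These are polynomial equations in the $a_{jk}$, the $v_k$ and the coefficients implicit in \eqref{eq:span}. By Lemmas \ref{lem:log} and \ref{lem:germ}, they can be solved along a generic germ at some $b\in\Sigma$, with $a_{jk}(0)\in\Q$.

Choose an $e$-dimensional subspace $W_0\subset M^g$, defined over $L_0$, which contains $\log\gamma_1,\ldots,\log\gamma_e$. By \eqref{eq:span}, all the $\ell_i$ lie in an $r$-dimensional subspace $W\supset W_0$. Such subspaces form a Grassmannian of dimension $(r-e)m$ over $L_0$, so
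\begin{equation}\label{eq:upper}
\trdeg_{L_0}L_0(\ell_1,\ldots,\ell_n)\leq(r-e)m+rn.
\end{equation}

We claim that
\begin{equation}\label{eq:defect}
\dim(\cN\cap\Omega_S)\geq(g-e)(d-e).
\end{equation}
This is trivial if $e=d$. Otherwise, for $j>e$, replace $\gamma_j$ by a suitable nonzero multiple of $\gamma_j-\sum_ka_{jk}(0)\gamma_k$. This changes neither $L_0$ nor the validity of \eqref{eq:upper}. We may thus assume that $\gamma_j(t)=0$ and $a_{jk}(0)=0$. As $t$ is not exceptional, Theorem \ref{thm:AS}(3) applies. Consider the columns
\[
\zeta_j:=\theta_{n+j}-\sum_{k\leq e}a_{jk}\theta_{n+k}\qquad(e<j\leq d).
\]
By Theorem \ref{thm:AS}(1), a $K$-basis of the $K$-span of the entries of the $\theta_i$ is independent over $M$. In such a basis the entries of the $\zeta_j$ are given by a matrix over $\Kw$, whose rows are independent at $w=0$ by Theorem \ref{thm:AS}(3). So the entries of the $\zeta_j$ are independent over $M$.

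The entries of the $\overline{P\zeta_j}$ therefore span a subspace of $\cN$ of dimension $g(d-e)$. By \eqref{eq:gamma},
\[
\overline{P\zeta_j}\equiv d(\log\gamma_j)-\sum_ka_{jk}\,d(\log\gamma_k)=\sum_k(\log\gamma_k)\,da_{jk}\pmod{\Omega_S}.
\]
So the image of this subspace in $\Omega/\Omega_S$ has dimension at most $e(d-e)$. This proves \eqref{eq:defect}.

Since $g-e\geq m$, Corollary \ref{cor:AS} together with \eqref{eq:upper} and \eqref{eq:defect} gives
\[
(g-1)n-s+(d-e)m\leq(r-e)m+rn.
\]
That is, $(m-1)n\leq s+(r-d)m$. This proves part (1).\qed

\section{Proof of Theorem \ref{thm:main}: bad reduction case}
\subsection{The limit curve}
Suppose that the points of rank $\leq r$ are Zariski dense. By stable reduction \cite[2.24]{dJ} and resolution of singularities, some finite \'etale cover of a dense open subset of $S$ has a smooth projective compactification over which the family extends to a stable curve. The field $K$ has only finitely many extensions of each degree, so all $K$-points of this open subset lift to the cover over a single finite extension of $K$. The lifted points of rank $\leq r$ are Zariski dense above some component. We may therefore assume that $S$ is projective and $\pi$ is stable.

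Now $B(K)$ is compact, so we have an ultrafilter and a limit $b_\infty$ as before. The stable curve $C:=X_{t_\infty}$ has at most $3g-3$ nodes. Enlarge $K$ so that the nodes and their branches are rational. By the Morse lemma with parameters, each node has an analytic neighbourhood in $X$ of the form
\[
Y=\{(u,v,t):uv=q(t),\ |u|<1,\ |v|<1,\ t\in\Delta\},
\]
where $\Delta$ is a small polydisc about $t_\infty$ and $q(t_\infty)=0$. By rescaling $u,v$ and shrinking $\Delta$ we can make $Y$ as small as we wish. We take it inside an affine open subset of $X$. If $X_t$ is smooth, $Y_t$ is the annulus $|q(t)|<|u|<1$.

We may replace $S$ by a connected affine \'etale neighbourhood of $t_\infty$ with trivial residue extension. Indeed this is a local analytic isomorphism, so the ultrafilter lifts, and it still avoids every proper closed subset. In this way we obtain finitely many \emph{marked sections} of the smooth locus of $\pi$:
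\begin{itemize}
\item a section $\sigma_i$ through each $x_{i,\infty}$ which is not a node;
\item for each node, sections $\sigma$ and $\sigma'$ through points of $Y\cap C$ with $u\neq0$ and $v\neq0$ respectively.
\end{itemize}
Shrinking $\Delta$, we may assume that $\sigma$ and $\sigma'$ map it into $Y$, with $|u(\sigma')|<|u(\sigma)|$.

The Jacobian extends to the semi-abelian scheme $\cG=\Pic^0_{X/S}$ \cite[9.4, Theorem 1]{BLR}, whose Lie algebra is dual to $\pi_*\omega_{X/S}$. We trivialise it. The differential of $\ell$ along smooth fibres is then a column $\omega$ whose entries form a basis of $\pi_*\omega_{X/S}$.

\subsection{Logarithms near smooth points}
The function $\ell$ need not extend to $C$. Away from the nodes, the failure is accounted for by at most $3g-3$ vectors depending only on $t$.

\begin{lemma}\label{lem:smooth}
There are $\gamma_1,\ldots,\gamma_\delta$, with $\delta\leq3g-3$, among the images under $\Alb$ of the marked sections, with the following property. For each marked section $\sigma$ there are $n_j(\sigma)\in\Q$ such that
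\[
h_\sigma(x):=\ell(x)-\sum_{j\leq\delta}n_j(\sigma)\log\gamma_j(\pi(x))
\]
extends to a function on $X$ which is analytic at $\sigma(t_\infty)$.
\end{lemma}
\begin{proof}
Consider the group of line bundles of total degree zero on $C$, modulo those defining bounded points of $\cG_{t_\infty}(K)$. If $C$ has $c$ geometric components, the multidegree contributes at most $c-1$ to its rank. Every point of $\cG_{t_\infty}(K)$ has a multiple which is the sum of a bounded point and a point of the maximal torus, so the rest contributes at most the dimension of that torus. The sum of these two numbers is the number of nodes.

For $x$ in the smooth locus of $\pi$, regard $\Alb(x)$ as the line bundle $\cO((2g-2)x)\otimes\omega_{X_t}^{-1}$. Among the $\Alb(\sigma)$, choose a maximal family $\gamma_1,\ldots,\gamma_\delta$ which is independent in the above group. For each $\sigma$ there are integers $N>0$ and $N_j$ such that $N\Alb(x)-\sum N_j\gamma_j$ is a bounded point of $\cG$ when $x=\sigma(t_\infty)$. This expression defines a morphism from a neighbourhood of $\sigma(t_\infty)$ to $\cG$, and its logarithm is analytic by Lemma \ref{lem:log}.
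\end{proof}

\subsection{Logarithms on annuli}
Fix a node. On $Y$ the sheaf $\omega_{X/S}$ is generated by $du/u=-dv/v$. Write
\[
\omega=\Big(\rho(t)+\sum_{k\geq1}\big(a_k(t)u^k+a'_k(t)v^k\big)\Big)\frac{du}{u},\qquad
F:=\sum_{k\geq1}\frac{a_k(t)u^k-a'_k(t)v^k}{k}.
\]
Then $\rho$ is analytic on $\Delta$, and $F$ is analytic on all of $Y$.

Stoll \cite[Proposition 7.3]{Sto} (see also \cite[\S3]{KRZB}) proved that, on an annulus in a smooth projective curve, the abelian integral differs from the termwise integral by a multiple of the valuation. In our notation: for each $t\in\Delta(K)$ with $X_t$ smooth, there is an $\alpha(t)\in K^g$ such that, for all $x,x'\in Y_t(K)$,
\begin{equation}\label{eq:stoll}
\ell(x)-\ell(x')=F(x)-F(x')+\Log\Big(\frac{u(x)}{u(x')}\Big)\rho(t)+\val\Big(\frac{u(x)}{u(x')}\Big)\alpha(t).
\end{equation}

\begin{lemma}\label{lem:periods}
Let $t_0\in\Delta(K)$ with $X_{t_0}$ smooth, and let $P$ be an invertible analytic solution of $dP+\Lambda P=0$ near $t_0$. There are $\rho_0,\alpha_0\in K^{2g}$ such that $\rho=\overline{P\rho_0}$ and $\alpha=\overline{P\alpha_0}$ near $t_0$.
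\end{lemma}
\begin{proof}
Over a small open polydisc $\Delta'$ about $t_0$, the space $Y$ is the product of $\Delta'$ and an open annulus. It lies in an affine open subset of $X$, on which $\Alb$ lifts to a map $\epsilon$ to $E$. By Lemma \ref{lem:eta}, $P^{-1}\epsilon^*\eta$ is closed. Integrating its Laurent expansion termwise gives
\[
P^{-1}\epsilon^*\eta=d\widetilde F+\rho_0\,du/u,
\]
with $\widetilde F$ analytic and $\rho_0$ constant. Restricting to fibres, we find that $\rho=\overline{P\rho_0}$, and that $F-\overline{P\widetilde F}$ depends only on $t$.

By Lemma \ref{lem:log}, the function $P^{-1}\log\epsilon-\widetilde F-\rho_0\Log u$ has zero differential, so it is locally constant on $K$-points. The difference of its values at $\sigma'(t)$ and $\sigma(t)$ is thus a constant $\kappa$, for $t$ near $t_0$. By \eqref{eq:stoll}, $\overline{P\kappa}=\val(u(\sigma')/u(\sigma))\,\alpha$. The valuation here is nonzero and locally constant.
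\end{proof}

\subsection{Counting parameters}
Let $n'$ be the number of $i$ for which $x_{i,\infty}$ is a node.

\begin{proposition}\label{prop:count}
We have $(m-1)n-2n'\leq s+(r+3g-3)m$.
\end{proposition}
\begin{proof}
Introduce unknown vectors $v_1,\ldots,v_r,c_1,\ldots,c_\delta$ of length $g$. Let $W$ be the span of the $v_k$, and for a marked section $\sigma$ put
\[
\ell_\sigma(x):=h_\sigma(x)+\sum_jn_j(\sigma)c_j.
\]
If $x_{i,\infty}$ is not a node, impose the condition
\begin{equation}\label{eq:smoothcond}
\ell_{\sigma_i}(x_i)\in W.
\end{equation}
If it is a node, with associated $F,\rho,\sigma,\sigma'$, impose the condition
\begin{equation}\label{eq:nodecond}
\ell_\sigma(\sigma)+F(x_i)-F(\sigma)\in W+\big\langle\rho,\ \ell_{\sigma'}(\sigma')-\ell_\sigma(\sigma)-F(\sigma')+F(\sigma)\big\rangle.
\end{equation}
With the coefficients of the linear combinations as further unknowns, these are polynomial equations whose coefficients are analytic at $b_\infty$.

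They can be solved at almost all $b$. Take $c_j=\log\gamma_j(t)$, so that $\ell_\sigma=\ell$, and take $W$ to contain all the $\ell(x_i)$. By \eqref{eq:stoll} for the pair $(\sigma',\sigma)$, the second summand in \eqref{eq:nodecond} is $\langle\rho,\alpha\rangle$. Then \eqref{eq:nodecond} follows from \eqref{eq:stoll} for the pair $(x_i,\sigma)$.

By Lemma \ref{lem:germ}, the equations can be solved along a generic germ at a point $b$ for which $X_t$ is smooth. Form $L_0$ using the images under $\Alb$ of all the marked sections. Enlarge $W\subset M^g$ to have dimension exactly $r$. Let $L_1$ be generated over $L_0$ by the point $W$ of the Grassmannian and the classes of the $c_j$ in $M^g/W$. Then
\[
\trdeg_{L_0}L_1\leq(r+\delta)m.
\]

Along the germ we have $h_\sigma(\sigma)\in L_0^g$ and $h_{\sigma_i}(x_i)\in\ell_i+L_0^g$, by the definition of $h_\sigma$. By Lemma \ref{lem:periods} we have $\rho,\alpha\in L_0^g$ for each node. The identity \eqref{eq:stoll} holds near $b$, where its valuation term is constant, so
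\[
F(x_i)-F(\sigma)\in\ell_i+L_0^g+M\rho,\qquad F(\sigma')-F(\sigma)\in L_0^g+M\rho.
\]
Hence \eqref{eq:smoothcond} places $\ell_i$ in an affine subspace of dimension $r$ defined over $L_1$, and \eqref{eq:nodecond} places it in one of dimension at most $r+2$. Corollary \ref{cor:AS} now gives
\[
(g-1)n-s\leq(r+\delta)m+rn+2n'.\qedhere
\]
\end{proof}

Since $n'\leq n$, we obtain $(m-3)n\leq s+(r+3g-3)m$. This proves part (2) of Theorem \ref{thm:main} for $r\leq g-4$.

\subsection{The case $r=g-3$}
Here we bound $n'$ directly. An exponent $j$ is \emph{dominant} for a Laurent series $\sum a_ju^j$ at radius $R$ if it maximises $|a_j|R^j$. By the theory of Newton polygons, the number of zeroes in a closed annulus is the difference between the largest and smallest exponents which are dominant somewhere on it.

\begin{lemma}\label{lem:cluster}
If $r\leq g-3$, at most $2g-2$ of the $x_{i,\infty}$ are equal to any given node.
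\end{lemma}
\begin{proof}
Since $\omega_{X/S}$ is relatively ample and $S$ is affine, some $\omega_{X/S}^{\otimes N}$ has a global section $\xi$ which is nonzero at the node. Shrink $Y$ so that $\xi/(du/u)^N$ has constant absolute value on it.

For almost all $b$, the $x_i$ tending to the node are distinct and satisfy $|u|,|v|\leq1/(4g)$. Fix such a $b$, with $X_t$ smooth. As $r+2<g$, some nonzero linear form on $K^g$ kills $\rho(t)$, $\alpha(t)$ and all the $\ell(x_i)$. Applied to $\omega$, it gives a nonzero regular differential $\varpi$ on $X_t$, with expansion
\[
\varpi=\sum_{j\neq0}a_ju^j\,\frac{du}{u}
\]
on $Y_t$. By \eqref{eq:stoll}, our points are zeroes of $f=a_0+\sum_{j\neq0}a_ju^j/j$, for some constant $a_0$.

Let $I$ be the smallest interval containing $0$ and all exponents dominant for $\varpi$ somewhere on $Y_t$. We claim that $I$ has length at most $2g-2$. Two dominant exponents differ by at most $2g-2$, the number of zeroes of $\varpi$ on $X_t$. It remains to show that $|j|\leq2g-2$ (in the usual absolute value) when $j$ is the only dominant exponent on some circle. On that circle the rational function $\varpi^N/\xi$ has the single dominant exponent $Nj$, so it takes some value $N|j|$ times. Its degree is at most $N(2g-2)$, which proves the claim.

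Now let $j>\max I$, and let $k$ be dominant for $\varpi$ at radius $1/2$. Then $j\leq2g-2+(j-k)\leq(2g-1)^{j-k}$. For $R\leq1/(4g)$ we get
\[
|a_j/j|\,R^j\leq j\,(2R)^{j-k}\,|a_k|R^k<|a_k/k|\,R^k.
\]
So $j$ is not dominant for $f$ where $|u|\leq1/(4g)$. By symmetry, no $j<\min I$ is dominant where $|v|\leq1/(4g)$. Hence $f$ has at most $2g-2$ zeroes with $|u|,|v|\leq1/(4g)$.
\end{proof}

Thus $n'\leq6(g-1)^2$. For $r=g-3$, Proposition \ref{prop:count} becomes
\[
2n\leq s+3(4g-6)+12(g-1)^2=s+12g^2-12g-6.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:dogra}}
The bound in the corollary is
\[
\beta=5g(r+1)+g(r+1+s)\Big(\frac{3}{m-2}+\frac{2}{m-1}\Big).
\]
If $s=0$, part (1) of Theorem \ref{thm:main} applies, and its bound is $rm/(m-1)\leq\beta$. For $s\geq1$ we show that the bound $\beta'$ of part (2) is at most $\beta$. The coefficient of $s$ is at most $1$ in $\beta'$ and greater than $1$ in $\beta$, so we may take $s=1$.

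If $m=3$, then $\beta-\beta'=3g^2-8g+5/2$, which is positive as $g\geq3$. If $m\geq4$, then
\[
\beta'=r+3g-3+\frac{3r+9g-8}{m-3},\qquad \frac3{m-2}+\frac2{m-1}\geq\frac2{m-3}.
\]
For $r\geq1$ this gives
\[
\beta'\leq4g+\frac{12g}{m-3}\leq10g+\frac{6g}{m-3}\leq\beta.
\]
For $r=0$ we have
\[
\beta'=3g+6+\frac{19}{g-3},\qquad\beta=5g+10+\frac{12}{g-2}+\frac4{g-1}.
\]
When $g=4$ these are $37$ and $37\frac13$. When $g\geq5$ we have $19/(g-3)<2g+4$.\qed

\section{An example}
We finish by showing that exceptional points cannot be allowed in part (1) of Theorem \ref{thm:main}, even for a smooth family over a projective $\Z_p$-scheme.

\begin{example}\label{ex}
Let $p$ be odd and $K=\Q_p$. The curve $C:y^2=x^{16}+1$ has genus $7$ and good reduction, and $C(K)$ is infinite. It covers $y^2=x^4+1$, so $\Jac(C)$ contains an elliptic curve $S$ with good reduction. Let $X=C\times S$. Let $\Gamma$ be generated by the inclusion $S\to\Jac(C)$ and by the constant section given by a non-torsion point $a\in S(K)$.

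Here $s=1$ and $d=2$. For $r=2$ the inequality in part (1) reads $n>1/4$. However, $\Gamma_t$ has rank one for every $t\in\Z a$. So all points of $C(K)\times\Z a$ have $\Gamma$-rank $\leq2$, and they are Zariski dense in $X=X^1_S$.
\end{example}

\end{document}
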